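\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cli}{\textsc{Maximum Clique}\xspace}
\newcommand{\mis}{\textsc{Maximum Independent Set}\xspace}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\iocp}{iocp}

\title{A Short Proof of the EPTAS for Maximum Clique\\ on Disk and Unit Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy et al.\ [J.~ACM '21] proved that \cli has a randomized EPTAS on disk graphs and on unit ball graphs.
It runs in time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$ and needs no geometric representation.
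We give a short proof of this theorem, whose only non-elementary ingredients are the Borsuk--Ulam theorem and bipartite matching.
One lemma on centrally symmetric polygons shows, for both classes, that any two odd cycles of the complement graph share a vertex or are joined by an edge.
If a graph with this property has no short odd cycle, then deleting one breadth-first search layer around each of two vertices makes it bipartite.
This observation replaces the main construction of the earlier proofs, and lowers the running time to $2^{\tilde O(1/\varepsilon^2)}n^{O(1)}$.
We also obtain a deterministic EPTAS, which answers a question of Bonamy et al.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of geometric objects defines an \emph{intersection graph}, whose edges record which pairs of objects meet.
Closed disks in the plane give the \emph{disk graphs}, and closed balls of equal radius in $\R^3$ give the \emph{unit ball graphs}.
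Whether \cli is tractable on either class is a long-standing question, but it is known that a maximum clique can be approximated arbitrarily well.
The purpose of this paper is to give a simpler proof of that fact.

\paragraph*{Previous results.}

On unit disk graphs the problem is in P, by Clark, Colbourn, and Johnson~\cite{Clark90} when the disks are given, and by Raghavan and Spinrad~\cite{Raghavan03} when they are not.
Keil and Mondal~\cite{Keil25} handle any fixed number of distinct radii, and Gao et al.~\cite{Gao26} give near-linear approximation schemes in that setting.

For arbitrary disks and for unit balls, the reference result is the randomized EPTAS of Bonamy et al.~\cite{Bonamy21}, first announced in~\cite{Bonnet18,Bonamy18}.
Its running time is $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$, and its input is the graph alone.
The proof has three steps.
First, the complement graph has no two disjoint odd cycles without an edge between them; this is shown by two different arguments for the two classes.
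Second, \mis has an EPTAS on graphs with this property, bounded VC-dimension, and linear independence number.
This step uses the $\varepsilon$-net theorem, and a decomposition of the graph into layers and strata around a shortest odd cycle.
Third, the two extra hypotheses are secured.
For disks, this relies on a bound on the VC-dimension, a bound on the chromatic number, and a PTAS for \mis.

Dvo\v{r}\'ak and Pek\'arek~\cite{Dvorak20} removed the VC-dimension from the second step.
They keep the decomposition around a shortest odd cycle, in a streamlined form, and combine it with a packing of short odd cycles and a three-way randomized recursion.
The dependence on $\varepsilon$ that one reads off their proof is $2^{\tilde O(1/\varepsilon^6)}$.

\paragraph*{Our results.}

We follow the plan of~\cite{Bonamy21} and prove all three steps in full.
Write $\iocp(H)$ for the largest number of vertex-disjoint odd cycles of $H$ with no edge between two of them.
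The first two statements are Theorems~1 and~2 of~\cite{Bonamy21}.

\begin{restatable}{theorem}{thmDisk}\label{thm:disk}
Every disk graph $G$ satisfies $\iocp(\overline G)\leqslant 1$.
\end{restatable}

\begin{restatable}{theorem}{thmBall}\label{thm:ball}
Every unit ball graph $G$ satisfies $\iocp(\overline G)\leqslant 1$.
\end{restatable}

As in~\cite{Dvorak20}, we state the second step with an additive error.

\begin{restatable}{theorem}{thmMis}\label{thm:mis}
Given an integer $k\geqslant 2$ and an $n$-vertex graph $H$ with $\iocp(H)\leqslant 1$, an independent set of size at least $\alpha(H)-5n/k$ can be found with probability at least $1/2$ in time $2^{O(k^2\log k)}n^{O(1)}$, and deterministically in time $n^{O(k^2)}$.
\end{restatable}

When $\alpha(H)\geqslant\beta n$, the choice $k=\lceil 5/(\beta\varepsilon)\rceil$ gives a $(1-\varepsilon)$-approximation.
This recovers both parts of~\cite[Theorem~3]{Bonamy21}, with no assumption on the VC-dimension.
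We then deduce the main theorem~\cite[Theorems~4 and~5]{Bonamy21}, with a better running time.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
On disk graphs and on unit ball graphs, given without a representation, \cli has a randomized $(1-\varepsilon)$-approximation running in time $2^{\tilde O(1/\varepsilon^2)}n^{O(1)}$.
\end{restatable}

Bonamy et al.\ asked whether their scheme can be derandomized.
One more paragraph, which Theorem~\ref{thm:main} does not need, shows that randomness can be avoided within their time bound.

\begin{restatable}{theorem}{thmDet}\label{thm:det}
On the same inputs, \cli has a deterministic $(1-\varepsilon)$-approximation running in time $2^{O(1/\varepsilon^3)}n^{O(1)}$.
\end{restatable}

The next three paragraphs outline the proof and say where its ideas come from.

\paragraph*{One topological lemma for both classes}
Two closed, centrally symmetric polygons of $\R^3$ always contain parallel vectors.
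Bonamy et al.\ use this fact for unit balls, and treat disks by counting crossings in general position.
We observe that it also settles disks at once, because disks are sublevel sets of functions from a three-dimensional vector space.
For unit balls, we adapt Swanepoel's proof~\cite{Swanepoel08} of Dol'nikov's theorem~\cite{Dolnikov00} that any two odd cycles of a diameter graph in $\R^3$ meet.
Lemma~\ref{lem:cone} and the triangle inequalities that follow it are his argument, with distances larger than $1$ in place of distances equal to $1$.

\paragraph*{Two layers meet every odd cycle}
This is the main new point.
Let $C$ be a shortest odd cycle, and suppose that it is long.
The proofs in~\cite{Bonamy21,Dvorak20} delete a layer around $C$ and a wedge across $C$, and then build and verify a 2-coloring of what remains.
We instead take two opposite vertices of $C$.
Every odd cycle comes within distance about $|C|/4$ of one of them, because it touches $C$.
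It also gets to distance about $|C|/2$ from that vertex, because it is odd.
So it crosses every layer in between.
No coloring is needed, and it suffices that $C$ has length $\Omega(1/\varepsilon)$ rather than $\Omega(1/\varepsilon^2)$.

\paragraph*{Lowering the degree}
If $C$ is short, we delete its neighborhood, as in~\cite{Bonamy21}.
This is cheap when the maximum degree is small.
To get there, we repeatedly guess a solution vertex of large degree and delete its neighbors.
This move is one of the three branches in~\cite{Dvorak20}, and is a randomized form of the Kleitman--Winston argument~\cite{Kleitman82}.
We use it alone, with no packing of cycles and no recursion.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:obstruction} proves Theorems~\ref{thm:disk} and~\ref{thm:ball}.
Section~\ref{sec:transversal} finds small odd cycle transversals, and recovers the subexponential algorithm of~\cite{Bonamy21} along the way.
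Section~\ref{sec:eptas} contains the approximation schemes, and Section~\ref{sec:remarks} an extension and two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graph notations}
Graphs are finite and simple.
We write $\overline G$, $\alpha(G)$, and $\omega(G)$ for the complement, the independence number, and the clique number of $G$.
The set of neighbors of a vertex $v$ is $N(v)$, and $N[X]$ consists of the vertices of $X$ and all their neighbors.
Thus $\iocp(H)\leqslant 1$ means that for every odd cycle $C$ of $H$, the set $N[C]$ meets every odd cycle.
An \emph{odd cycle transversal} is a set of vertices that meets every odd cycle, so that deleting it leaves a bipartite graph.
Two classical tasks take polynomial time: finding a shortest odd cycle (by a breadth-first search from each vertex), and finding a maximum independent set of a bipartite graph (by K\H{o}nig's theorem and a maximum matching).

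\paragraph*{Geometric notations}
Disks and balls are closed and have positive radius.
We denote the Euclidean norm by $\norm{\cdot}$, the segment between $a$ and $b$ by $[a,b]$, and the unit sphere of $\R^{d+1}$ by $S^d$.
A map $F$ is \emph{odd} if $F(-s)=-F(s)$ for all $s$.
We use the Borsuk--Ulam theorem in the following form~\cite[Theorem~2.1.1]{Matousek03}: \emph{every continuous odd map from $S^3$ to $\R^3$ has a zero}.

\paragraph*{Approximation schemes}
For $0<\varepsilon<1$, a $(1-\varepsilon)$-approximation returns a feasible solution of size at least $1-\varepsilon$ times the optimum.
An EPTAS does so in time $f(\varepsilon)n^{O(1)}$.
Our randomized algorithms always return a feasible solution, and meet their guarantee with probability at least $1/2$.
Keeping the best of $t$ runs reduces the failure probability to $2^{-t}$.
The notation $\tilde O$ hides logarithmic factors.

\section{The obstruction for disk and unit ball graphs}\label{sec:obstruction}

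In this section, indices of cyclic sequences are taken modulo their length.

\begin{lemma}\label{lem:polygons}
Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be cyclic sequences of vectors of $\R^3$, with $p$ and $q$ odd.
For some $i$ and $j$, there are linearly dependent vectors $a\in[a_i,-a_{i+1}]$ and $b\in[b_j,-b_{j+1}]$.
\end{lemma}

\begin{proof}
Since $p$ is odd, the signs alternate all the way around the closed polygon
\[
a_1,\,-a_2,\,a_3,\,\dots,\,a_p,\;-a_1,\,a_2,\,-a_3,\,\dots,\,-a_p .
\]
Each of its sides is $\pm[a_i,-a_{i+1}]$ for some $i$.
Its second half is the opposite of its first half, so it is traced by a continuous odd map $\varphi\colon S^1\to\R^3$.
Define $\psi$ in the same way from $b_1,\dots,b_q$.
Write the points of $S^3$ as $(\lambda s,\mu t)$, with $s,t\in S^1$, $\lambda,\mu\geqslant 0$, and $\lambda^2+\mu^2=1$.
The map $(\lambda s,\mu t)\mapsto\lambda\varphi(s)+\mu\psi(t)$ is well defined, continuous, and odd, so it has a zero.
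There, $\varphi(s)$ and $\psi(t)$ are linearly dependent, and up to sign they are the required vectors.
\end{proof}

\subsection{Disks}

\thmDisk*

\begin{proof}
Otherwise there are cyclic sequences of disks $D_1,\dots,D_p$ and $E_1,\dots,E_q$, with $p$ and $q$ odd, such that consecutive disks of a sequence are disjoint and every $D_i$ meets every $E_j$.

Identify $(w,t)\in\R^2\times\R=\R^3$ with the function $z\mapsto t\norm{z}^2-2\langle w,z\rangle$ on the plane.
For such a function $f$, write $D<_f D'$ if $f(z)<f(z')$ for all $z\in D$ and $z'\in D'$.
To a disk $D$ with center $c$, associate $f_D:=(c,1)$, that is, $f_D(z)=\norm{z-c}^2-\norm{c}^2$.
This function is smaller at every point of $D$ than at every point outside $D$.
So if $D$ and $D'$ are disjoint, then $D<_f D'$ holds for $f=f_D$ and for $f=-f_{D'}$, and hence for every $f\in[f_D,-f_{D'}]$.

Lemma~\ref{lem:polygons}, applied to $(f_{D_i})$ and $(f_{E_j})$, therefore gives linearly dependent functions $f$ and $g$ with $D_i<_f D_{i+1}$ and $E_j<_g E_{j+1}$.
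Neither is zero, so $g$ is a non-zero multiple of $f$.
Thus $E<_f E'$, where $E,E'$ are the disks $E_j,E_{j+1}$ in some order.
Points $z\in D_i\cap E'$ and $z'\in D_{i+1}\cap E$ now satisfy $f(z)<f(z')<f(z)$, a contradiction.
\end{proof}

\subsection{Unit balls}

We rescale so that two balls meet exactly when their centers are at distance at most $1$.
The following is a variant of~\cite[Lemma~3]{Swanepoel08}.

\begin{lemma}\label{lem:cone}
Let $\norm{x'-x}>1$ and $\norm{x''-x}>1$, and let $z$ be at distance at most $1$ from each of $x,x',x''$.
Then every $a\in[x'-x,\,x''-x]$ is non-zero, and $z$ is at distance less than $1$ from $x+a/\norm{a}$.
\end{lemma}

\begin{proof}
We may assume that $x=0$.
The set $Q:=\{a : 2\langle z,a\rangle>\norm{z}^2\norm{a}\}$ is convex, since the norm is a convex function.
Expanding the square shows that $Q$ consists exactly of the non-zero vectors $a$ with $\norm{z-a/\norm{a}}<1$.
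The ball of radius $1$ around $z$ contains $0$ and $x'$, and the point $x'/\norm{x'}$ lies strictly between them.
This point is therefore interior to the ball, which means that $x'\in Q$.
Likewise $x''\in Q$, and so $[x',x'']\subseteq Q$.
\end{proof}

\thmBall*

\begin{proof}
Otherwise there are cyclic sequences of centers $x_1,\dots,x_p$ and $y_1,\dots,y_q$, with $p$ and $q$ odd, such that consecutive points of a sequence are at distance more than $1$, and $\norm{x_i-y_j}\leqslant 1$ for all $i,j$.
Lemma~\ref{lem:polygons}, applied to $a_i:=x_{i-1}-x_i$ and $b_j:=y_{j-1}-y_j$, gives linearly dependent vectors
\[
a\in[x_{i-1}-x_i,\;x_{i+1}-x_i]\qquad\text{and}\qquad b\in[y_{j-1}-y_j,\;y_{j+1}-y_j].
\]
Set $x:=x_i$ and $y:=y_j$.
By Lemma~\ref{lem:cone} at $x$, we have $a\neq 0$, and $x^*:=x+a/\norm{a}$ is at distance less than $1$ from each of $y_{j-1},y_j,y_{j+1}$.
So Lemma~\ref{lem:cone} applies at $y$, both with $z=x$ and with $z=x^*$.
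It shows that $b\neq 0$, and that $y^*:=y+b/\norm{b}$ is at distance less than $1$ from $x$ and from $x^*$.

The unit vector $u:=x^*-x$ equals $y^*-y$ or $y-y^*$.
Accordingly,
\[
2u=(x^*-y)+(y^*-x)\qquad\text{or}\qquad 2u=(x^*-y^*)+(y-x).
\]
In both sums, the first term has norm less than $1$ and the second has norm at most $1$.
This contradicts $\norm{2u}=2$.
\end{proof}

\section{Small odd cycle transversals}\label{sec:transversal}

\begin{lemma}\label{lem:oct}
Let $k$ be a positive integer, and let $H$ be a graph with at most $n$ vertices, maximum degree at most $n/k^2$, and $\iocp(H)\leqslant 1$.
An odd cycle transversal of $H$ of size at most $4n/k$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $H$ is not bipartite.
Find a shortest odd cycle $C$, of length $2h+1$.
Every odd cycle meets $N[C]$.
If $h<2k$, we return $N[C]$: each of its vertices has a neighbor on $C$, so its size is at most $(2h+1)\,n/k^2\leqslant 4n/k$.

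Suppose now that $h\geqslant 2k$.
Pick vertices $u$ and $v$ that split $C$ into paths of lengths $h$ and $h+1$.
Every vertex of $C$ is within distance $\lceil h/2\rceil\leqslant h-k$ of $u$ or of $v$.
For each of the $k$ integers $r$ with $h-k<r\leqslant h$, let
\[
T_r:=\{x : \operatorname{dist}_H(u,x)=r \text{ or } \operatorname{dist}_H(v,x)=r\}.
\]
No vertex lies in more than two of these sets, so the smallest has size at most $2n/k$.
It remains to see that every $T_r$ meets every odd cycle $D$.

Since $D$ meets $N[C]$, it has a vertex within distance $h-k+1\leqslant r$ of $u$ or of $v$, say of $u$.
The distance to $u$ changes by at most $1$ along each edge of $D$.
As $D$ is odd, some edge of $D$ has both ends at the same distance $d$ from $u$.
This edge and two shortest paths to $u$ form a closed walk of length $2d+1$, which contains an odd cycle.
By the choice of $C$, we get $d\geqslant h\geqslant r$.
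Along $D$, the distance to $u$ thus takes a value at most $r$ and a value at least $r$, so it takes the value $r$.
\end{proof}

In other words, a graph with $\iocp\leqslant 1$ and maximum degree $\Delta$ has an odd cycle transversal of size $O(\sqrt{\Delta n})$.
Esperet and Stehl\'ik~\cite{Esperet18} proved a bound of this order for quadrangulations of the projective plane.
The lemma also gives the exact algorithm of~\cite{Bonamy21} directly, without the theorem of Gy\H{o}ri, Kostochka, and \L{}uczak used there.

\begin{corollary}\label{cor:subexp}
\cli can be solved in time $2^{\tilde O(n^{2/3})}$ on disk graphs and on unit ball graphs.
\end{corollary}

\begin{proof}
We look for a maximum independent set of the complement, which has $\iocp\leqslant 1$.
Let $k:=\lceil n^{1/3}\rceil$.
While some vertex has degree more than $n/k^2$, branch: either discard it, or select it and delete its closed neighborhood.
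A branch has at most $n$ steps, fewer than $k^2$ of which are selections, so there are at most $(n+1)^{k^2}$ leaves.
At a leaf, Lemma~\ref{lem:oct} gives a transversal $T$ of size at most $4n^{2/3}$.
For each independent set $S\subseteq T$, complete $S$ optimally in the bipartite graph obtained by deleting $T\cup N[S]$.
\end{proof}

\section{The approximation schemes}\label{sec:eptas}

\subsection{Independent sets in graphs with $\iocp\leqslant 1$}

\thmMis*

\begin{proof}
For $W\subseteq V(H)$, let $B(W)$ be the set of vertices of $W$ with more than $n/k^2$ neighbors in $W$.
Lemma~\ref{lem:oct} applies to $H[W\setminus B(W)]$ and returns a transversal $T$.
Let $J(W)$ be a maximum independent set of the bipartite graph $H[W\setminus(B(W)\cup T)]$; it is computed in polynomial time.

Fix a maximum independent set $I$ of $H$.
Call $W$ \emph{good} if $I\subseteq W$ and $|I\cap B(W)|\leqslant n/k$.
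In that case $|J(W)|\geqslant |I|-n/k-4n/k$.
So it is enough that Algorithm~\ref{alg:trial} encounters a good set.

\begin{algorithm}[ht]
\caption{One trial, on a graph $H$ with $\iocp(H)\leqslant 1$}\label{alg:trial}
\begin{algorithmic}[1]
\State $W\gets V(H)$
\For{$k^2$ rounds}
  \State record $J(W)$
  \State pick $v\in V(H)$ uniformly at random, and set $W\gets W\setminus N(v)$
\EndFor
\State \Return the largest recorded set
\end{algorithmic}
\end{algorithm}

Initially $I\subseteq W$.
Suppose that a round starts with $I\subseteq W$, but $W$ is not good.
Then with probability more than $1/k$ the round is \emph{lucky}, meaning that $v\in I\cap B(W)$.
A lucky round preserves $I\subseteq W$, and removes more than $n/k^2$ vertices from $W$.
By induction on $t$, with probability at least $k^{-t}$, either one of the first $t$ rounds starts with a good set, or all of them are lucky.
The latter is impossible for $t=k^2$.
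Hence a trial succeeds with probability at least $k^{-k^2}$, and the best of $k^{k^2}$ trials succeeds with probability at least $1-1/e>1/2$.

For the deterministic bound, try all $n^{k^2}$ sequences of choices for $v$.
\end{proof}

\subsection{Cliques in disk and unit ball graphs}

To turn the additive error into a relative one, we use a standard piercing argument.

\begin{lemma}\label{lem:degree}
Every non-empty disk graph or unit ball graph $G$ has a vertex $v$ with $|N[v]|\leqslant 343\,\omega(G)$.
\end{lemma}

\begin{proof}
Take a representation in $\R^d$, with $d\in\{2,3\}$, and let $v$ be a vertex whose ball is smallest.
We may assume that this ball has radius $1$ and is centered at the origin.
Any ball that meets it, say at $z$, contains a ball of radius $1$ that contains $z$.
This last ball lies in $[-3,3]^d$, and it contains an integer point because $\sqrt d/2<1$.
So the $7^d\leqslant 343$ integer points of $[-3,3]^d$ pierce all the balls of $N[v]$, and $N[v]$ is a union of at most $343$ cliques.
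\end{proof}

\thmMain*

\begin{proof}
Let $k:=\lceil 5\cdot 343/\varepsilon\rceil$, and repeat the following until $G$ is empty.
Take a vertex $v$ of minimum degree, run the algorithm of Theorem~\ref{thm:mis} on the complement of $G[N[v]]$, and delete $v$ from $G$.
Return the largest clique found.
Both classes are closed under taking induced subgraphs, so each call is valid by Theorem~\ref{thm:disk} or Theorem~\ref{thm:ball}.
There are $n$ calls, which gives the running time.

Let $K$ be a maximum clique of the input, and consider the first step at which $v\in K$.
The current graph still contains $K$.
Hence $K\subseteq N[v]$, and $|N[v]|\leqslant 343|K|$ by Lemma~\ref{lem:degree}.
With probability at least $1/2$, this step finds a clique of size at least $|K|-5\cdot 343|K|/k\geqslant(1-\varepsilon)|K|$.
\end{proof}

\subsection{Derandomization}

A good set can also be found by the two-point sampling of Chor and Goldreich~\cite{Chor89}.

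\thmDet*

\begin{proof}
By the previous proof, it suffices to achieve the guarantee of Theorem~\ref{thm:mis} deterministically in time $2^{O(k^3)}n^{O(1)}$.
We keep the notation of the proof of that theorem, and set $m:=2k^3$.
If $n<m$, we use brute force.
Otherwise, take a prime $p$ with $n\leqslant p\leqslant 2n$ (Bertrand's postulate), and identify $V(H)$ with a subset of $\mathbb Z_p$.
For each of the $p^2$ pairs $(a,b)\in\mathbb Z_p^2$, and each set $S$ of vertices contained in $P:=\{a+bi : 1\leqslant i\leqslant m\}$, compute $J(W)$, where $W$ is the set of vertices with no neighbor in $S$.
We show that one of these at most $p^22^m$ sets $W$ is good.

Choose $(a,b)$ uniformly at random and take $S:=P\cap I$, so that $I\subseteq W$.
Since $m\leqslant p$, the $m$ terms $a+bi$ are uniform and pairwise independent.
Let $w$ be a vertex with $d\geqslant 1$ neighbors in $I$.
The number of terms that fall in $N(w)\cap I$ has mean $md/p$, and variance at most $md/p$.
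By Chebyshev's inequality, $w\in W$ with probability at most $p/(md)$.
Summing over $w$, the expected value of
\[
\sum_{w\in W}|N(w)\cap I|=\sum_{v\in I}|N(v)\cap W|
\]
is at most $np/m\leqslant n^2/k^3$, so some pair $(a,b)$ meets this bound.
Each vertex of $I\cap B(W)$ contributes more than $n/k^2$ to the right-hand side.
Hence $|I\cap B(W)|\leqslant n/k$ for that pair, and $W$ is good.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

The argument extends to graphs with $\iocp(H)\leqslant i$.
The proof of Lemma~\ref{lem:oct} uses the hypothesis on $\iocp$ only to say that every odd cycle meets $N[C]$.
In any non-bipartite graph obeying the degree bound, the set $T$ that it returns meets all the odd cycles that meet $N[C]$.
The odd cycles of $H-T$ therefore avoid $N[C]$, and $\iocp(H-T)\leqslant\iocp(H)-1$.
After at most $i$ repetitions, we have a transversal of size at most $4in/k$.
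So Theorem~\ref{thm:mis} and its derandomization hold with error $(4i+1)n/k$ and the same running times.
In particular, the exponent of $n$ in the efficient schemes does not depend on $i$, whereas it is $i+4$ in~\cite{Dvorak20}.

\medskip

The derandomization costs a factor of about $1/\varepsilon$ in the exponent.

\begin{problem}
Can the running time of Theorem~\ref{thm:main} be achieved deterministically?
\end{problem}

Our proof uses a linear bound on the solution size, through Lemma~\ref{lem:degree}.
It therefore does not answer the following question of Bonamy et al.~\cite{Bonamy21}, for which a quasi-polynomial scheme is known~\cite{Dvorak20}.

\begin{problem}
Does the condition $\iocp(H)\leqslant 1$ alone give a PTAS for \mis?
\end{problem}

\end{document}
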